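# Exact tests of photon helicity conservation in virtual Compton scattering

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The handbag mechanism in photon electroproduction can be tested through the large-$Q$ scaling of azimuthally weighted cross sections. We replace these scaling laws by identities that hold at finite $Q^2$, $t$ and target mass, for targets of any spin and for elastic or inelastic final states. If the photon helicity is conserved along the common axis of the two photons, ratios of weighted cross sections are fixed by kinematics alone. For one beam energy, one lepton charge and an unpolarized target, three such relations and one inequality form a complete set of tests. A violation gives a sharp lower bound on the helicity flip amplitudes. With a polarized proton we obtain conditions that are necessary and sufficient for these amplitudes to vanish.

---

**1.** At large photon virtuality $Q^2$, virtual Compton scattering (VCS) factorizes into a hard subprocess and generalized parton distributions [2]. This handbag mechanism comes with a selection rule. Quarks conserve the photon helicity, gluons can change it by two units at order $\alpha_S$ [1,3], and longitudinal photons are power suppressed.

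Diehl, Gousset, Pire and Ralston [1] turned the rule into experimental tests. They weighted the cross section for $ep\to ep\gamma$ with $\cos n\varphi$ and $\sin n\varphi$, where $\varphi$ is the angle between the lepton and hadron planes. At leading order in $1/Q$ these moments separate the helicity amplitudes. The resulting tests are scaling laws: for instance, $\langle\langle\sin2\varphi\rangle\rangle$ must fall at least like $1/Q^2$. They do not fix the size of a moment at a given $Q^2$. They also require either the interference with the Bethe-Heitler (BH) process or the squared VCS amplitude to dominate.

Much has since been learned about the corrections. Multiplying by the BH lepton propagators makes the Fourier series finite [4]. For the nucleon its coefficients are known exactly as functions of the twelve Compton amplitudes [5], and at finite $Q$ the different photon helicity transitions mix in these coefficients [6]. Braun, Manashov and Pirnay defined helicities along the common axis of the two photons and computed the kinematic power corrections in that basis [6,7]. Other organizations of the cross section are given in [8–10].

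The best available test of the selection rule uses these formulae in a fit. The Hall A collaboration found that helicity conserving amplitudes alone describe its data poorly [11]. That fit combined two beam energies and three values of $Q^2$, and was equally good with single or with double helicity flip added. Numerical extractions and their degeneracies are studied further in [12].

Our approach is to eliminate the unknown amplitudes exactly. The simplest outcome is that, for an unpolarized target and a polarized beam, photon helicity conservation implies

$$
\frac{\langle\langle\sin n\varphi\rangle\rangle}{\langle\langle\sin\varphi\rangle\rangle}
=\frac{\lambda_+^n+\lambda_-^n}{\lambda_++\lambda_-}\, ,\tag{1}
$$

with kinematic numbers $\lambda_\pm$ given in (9). No expansion in $1/Q$ is made, and the relative size of VCS and BH is arbitrary. We derive the general law behind (1), determine all tests available at one energy, and bound the helicity flip amplitudes when a test fails. For the elastic nucleon such relations must be implicit in the formulae of [5,6], but we have not found them stated, nor the completeness results and bounds. Our only approximations are lowest order in QED and a massless lepton.

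**2.** We consider the reaction

$$
e(k)+N(p)\to e(k')+X(p')+\gamma(q')\, ,\qquad p^2=m^2,\quad p'^2=M^2\, .\tag{2}
$$

The target $N$ has any spin $j$. The system $X$ may be the target itself, a channel such as $N\pi$ integrated over its internal variables, or the sum of all states of mass $M$. We put $q=k-k'$, $\Delta=q-q'$, $t=\Delta^2$, $x_B=Q^2/(2p\cdot q)$, $y=p\cdot q/p\cdot k$, and

$$
\kappa^2=-t/Q^2\, ,\qquad \Gamma=\sqrt{1+4x_B^2m^2/Q^2}\, .
$$

We assume $0<\kappa<1$. Following [7] we use a frame in which the photons are collinear:

$$
q=(0,0,0,Q)\, ,\quad q'=\tfrac12Q(1-\kappa^2)(1,0,0,1)\, ,\quad
p=\frac{Q}{2x_B}(\Gamma\cosh\eta,\,-\Gamma\sinh\eta,\,0,\,-1)\, .\tag{3}
$$

From $2p\cdot q'=Q^2/x_B+t+m^2-M^2$ one obtains

$$
\cosh\eta=\frac{Q^2-t+2x_B(t+m^2-M^2)}{\Gamma\,(Q^2+t)}\, .\tag{4}
$$

All photon helicities below refer to this frame.

The lepton momenta are

$$
k,\,k'=\tfrac12Q\,(u_0,u_1,u_2,\pm1)\, ,\qquad u_0^2-u_1^2-u_2^2=1\, ,\qquad
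w=\frac{u_1+iu_2}{1+u_0}\, .\tag{5}
$$

The point $w$ lies in the unit disk, with $u_0=(1+|w|^2)/(1-|w|^2)$. The beam energy fixes $p\cdot(k+k')$, that is

$$
u_0\cosh\eta+u_1\sinh\eta=\cosh\psi\, ,\qquad \cosh\psi=\frac{2-y}{y\,\Gamma}\, .\tag{6}
$$

A boost by $\eta$ along the 1-axis makes $p$ and $q$ collinear. There the leptons have the usual azimuth $\varphi$, counted from the real photon. Boosting back gives

$$
\begin{aligned}
u_0&=\cosh\eta\cosh\psi-\sinh\eta\sinh\psi\cos\varphi\, ,\\
u_1&=\cosh\eta\sinh\psi\cos\varphi-\sinh\eta\cosh\psi\, ,\qquad u_2=\sinh\psi\sin\varphi\, ,
\end{aligned}\tag{7}
$$

or equivalently

$$
w=\frac{re^{i\varphi}-a}{1-are^{i\varphi}}\, ,\qquad a=\tanh\frac\eta2\, ,\quad r=\tanh\frac\psi2\, .\tag{8}
$$

We work in the region $0<\eta<\psi$. At $\eta=0$ the hadron plane is undefined, and at $\eta=\psi$ the real photon can be collinear with the beam. For $M=m$ the upper limit reads $y<(Q^2+t)/(Q^2+x_Bt)$, so that the domain of [1] is included.

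Our results involve the numbers

$$
\lambda_+=\frac ar\, ,\quad \lambda_-=ar\, ,\quad
\ell_n^\pm=\lambda_+^n\pm\lambda_-^n\, ,\quad
\zeta_\pm=\frac{\pm\cosh\psi-\cosh\eta}{\sinh\eta}\, ,\tag{9}
$$

with $0<\lambda_-<\lambda_+<1$. For elastic scattering in the Bjorken limit, $a\simeq\Delta_T/Q$ and $r\simeq\sqrt{1-y}$, where $\Delta_T$ is the transverse momentum transfer of [1]. Our helicity amplitudes then differ from those of [1] by admixtures of order $\Delta_T/Q$.

**3.** Let us now write down the exact amplitude. A hadronic matrix element $c$ is an array with one index for the target spin and one for the state $X$. For a Hermitian operator $O$ on the target spin we define

$$
\langle c,d\rangle=\frac{{\rm tr}\,(O\,c^\dagger d)}{2j+1}\, ,\qquad
\langle Pc,Pd\rangle=s\,\langle c,d\rangle\, .\tag{10}
$$

Here $P$ is the reflection in the hadron plane, and $O$ is chosen even ($s=1$) or odd ($s=-1$) under it. Every spin density matrix is a combination of such operators. An unpolarized target has $O=1$, in which case we write $\|c\|^2=\langle c,c\rangle$.

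The BH amplitude is conveniently obtained with helicity spinors, as in [13]. For a four-vector $c$ let $c^\pm=c^0\pm c^3$, $c_\perp=c^1+ic^2$, $\tilde c_\perp=c^1-ic^2$ and

$$
\hat c=c^0-\vec c\cdot\vec\sigma=\begin{pmatrix}c^-&-\tilde c_\perp\\-c_\perp&c^+\end{pmatrix},
\qquad \check c=c^0+\vec c\cdot\vec\sigma\, .\tag{11}
$$

Put $D=Q/(1-|w|^2)$. Right-handed leptons have the Weyl spinors $\sqrt D\,\chi$ and $\sqrt D\,\chi'$, with $\chi=(1,w)^T$ and $\chi'=(\bar w,1)^T$. Indeed $\check k=D\chi\chi^\dagger$ and $\check k'=D\chi'\chi'^\dagger$. The lepton current follows from

$$
\chi'^\dagger\hat c\,\chi=-\left(c_\perp-2c^0w+\tilde c_\perp w^2\right).\tag{12}
$$

Let $H_\pm^\mu$ be the Compton tensor contracted with the real photon polarization $\varepsilon_\pm^*=(0,1,\mp i,0)/\sqrt2$. Let $J^\mu$ be the electromagnetic $N\to X$ current. Up to signs the VCS amplitude is $(e^3/Q^2)D\,\chi'^\dagger\hat H_\pm\chi$, and the BH amplitude is $(e^3/t)\,{\cal B}_\pm$ with

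$$
{\cal B}_\pm=D\,\chi'^\dagger\left[\frac{\hat\varepsilon^*_\pm(\check k'+\check q')\hat J}{2k'\cdot q'}
-\frac{\hat J(\check k-\check q')\hat\varepsilon^*_\pm}{2k\cdot q'}\right]\chi\, .\tag{13}
$$

With $\delta=(1-\kappa^2)(1-|w|^2)$ one has $\check q'=D\,{\rm diag}(\delta,0)$, $2k'\cdot q'=D^2\delta$ and $2k\cdot q'=D^2\delta|w|^2$. Matrix multiplication gives

$$
\begin{aligned}
\chi'^\dagger\hat\varepsilon_+^*(\check k'+\check q')&=-\sqrt2D\,[\bar w\chi'^\dagger+(\delta,0)]\, ,&
(\check k-\check q')\hat\varepsilon^*_+\chi&=-\sqrt2D\,\bar w\chi\, ,\\
\chi'^\dagger\hat\varepsilon_-^*(\check k'+\check q')&=-\sqrt2D\,w\chi'^\dagger\, ,&
(\check k-\check q')\hat\varepsilon^*_-\chi&=-\sqrt2D\,w\,[\chi-(\delta,0)^T]\, .
\end{aligned}\tag{14}
$$

Inserting this in (13) and using (12) we find

$$
\begin{aligned}
{\cal B}_+&=-\frac{\sqrt2}{1-\kappa^2}\,\frac{J_\perp-(J^++\kappa^2J^-)\,w+\kappa^2\tilde J_\perp w^2}{w}\, ,\\
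{\cal B}_-&=-\frac{\sqrt2}{1-\kappa^2}\,\frac{\kappa^2J_\perp-(J^++\kappa^2J^-)\,w+\tilde J_\perp w^2}{\bar w}\, .
\end{aligned}\tag{15}
$$

The reflection $P$ exchanges $c_\perp$ with $\tilde c_\perp$ and $\varepsilon_+^*$ with $\varepsilon_-^*$. After removal of the factor $\sqrt2e^3/[(1-\kappa^2)t]$, the full amplitudes for the two real photon helicities are therefore

$$
A_+=\frac{V(w)}{1-|w|^2}+\frac{B(w)}{w}\, ,\qquad
PA_-=\frac{V^{\rm r}(w)}{1-|w|^2}+\frac{B^{\rm r}(w)}{\bar w}\, .\tag{16}
$$

Here $V=v_0+v_1w+v_2w^2$ and $B=b_0+b_1w+b_2w^2$. The superscript r reverses the order of the three coefficients, which are

$$
\begin{aligned}
(b_0,b_1,b_2)&=\left(J_\perp,\;-J^+-\kappa^2J^-,\;\kappa^2\tilde J_\perp\right),\\
(v_0,v_1,v_2)&=Z\left(M^{1,1},\;\sqrt2\,M^{0,1},\;M^{-1,1}\right),\qquad Z=Q\kappa^2(1-\kappa^2)\, .
\end{aligned}\tag{17}
$$

The $M^{\lambda,\lambda'}$ are the Compton amplitudes for initial and final photon helicities $\lambda$ and $\lambda'$, with signs absorbed in the polarization vectors. Reversing the lepton charge changes the sign of $V$. Photon helicity conservation means $v_1=v_2=0$.

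Up to a known factor independent of $\varphi$, the cross section is

$$
\sigma=\langle A_+,A_+\rangle+s\,\langle PA_-,PA_-\rangle\, .\tag{18}
$$

For left-handed leptons it is $s\,\sigma(-\varphi)$.

**4.** We turn to the weighted cross sections. Let $\sigma_{BH}$ be (18) at $V=0$, and define

$$
F_n=C_n-iS_n=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-in\varphi}\,(\sigma-\sigma_{BH})\, .\tag{19}
$$

Up to a common factor, $C_n$ and $S_n$ are the BH subtracted moments $\langle\langle\cos n\varphi\rangle\rangle$ and $\langle\langle\sin n\varphi\rangle\rangle$ of [1]. We also introduce the polynomial $R(\zeta)=\rho_0+\rho_1\zeta+\rho_2\zeta^2$ with

$$
\begin{aligned}
\rho_0&=\langle b_0,v_0\rangle+s\langle v_2,b_2\rangle\, ,\\
\rho_1&=\langle b_0,v_1\rangle+s\langle v_2,b_1\rangle\, ,\\
\rho_2&=\langle b_0,v_2\rangle+s\langle v_2,b_0\rangle\, .
\end{aligned}\tag{20}
$$

It does not depend on the beam energy, and it is a constant if the photon helicity is conserved.

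Our central result is that, *for arbitrary Compton amplitudes and all $n\ge3$,*

$$
F_n=\frac{2}{\sinh\eta}\left[\lambda_+^n\,R(\zeta_+)-s\,\lambda_-^n\,R(\zeta_-)^*\right].\tag{21}
$$

*For the interference term alone this holds from $n=2$.*

The derivation uses an elementary fact. Let $f(z)$ be rational, with no poles in $|z|\ge1$ except simple ones with principal parts $f_\pm/(1-\lambda_\pm z)$, and let $f=O(z^d)$ at infinity, with $d\ge-1$. Then the Fourier coefficients of $f$ on the unit circle are $f_+\lambda_+^n+f_-\lambda_-^n$ for all $n>d$. Indeed, after subtraction of the principal parts, the Laurent series in $|z|\ge1$ has no power above $z^d$.

By (16) and (18) the interference term is

$$
{\cal I}=\frac{1}{1-w\bar w}\left[\frac{{\cal S}}{\bar w}+\frac{{\cal S}^*}{w}\right],\qquad
{\cal S}=\langle B,V\rangle+s\,\langle V^{\rm r},B^{\rm r}\rangle\, .\tag{22}
$$

The squared VCS term is $[\langle V,V\rangle+s\langle V^{\rm r},V^{\rm r}\rangle]/(1-w\bar w)^2$. Each bracket $\langle\cdot,\cdot\rangle$ is a polynomial of degree at most two in $w$ and in $\bar w$. We continue these expressions to complex $z=e^{i\varphi}$ by means of

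$$
w=\frac{rz-a}{1-arz}\, ,\quad \bar w=\frac{r-az}{z-ar}\, ,\quad
1-w\bar w=\frac{(1-a^2)(1-r^2)\,z}{(1-arz)(z-ar)}\, .\tag{23}
$$

For $|z|\ge1$ only three points need attention.

- At $z=1/\lambda_+$ we have $\bar w=0$ and $w=\zeta_+$. Here ${\cal S}=\langle b_0,V(\zeta_+)\rangle+s\langle v_2,B^{\rm r}(\zeta_+)\rangle=R(\zeta_+)$, so that ${\cal I}\simeq R(\zeta_+)/\bar w$. The principal part of $1/\bar w$ is $(2/\sinh\eta)/(1-\lambda_+z)$. The squared VCS term is regular.

- At $z=1/\lambda_-$ we have $w=\infty$ and $\bar w=1/\zeta_-$. The coefficient of $w^2$ in ${\cal S}$ is $\bar w^2[\langle B^{\rm r}(\zeta_-),v_2\rangle+s\langle V(\zeta_-),b_0\rangle]=s\,\bar w^2R(\zeta_-)^*$, so that ${\cal I}\simeq-s\,w\,R(\zeta_-)^*$. The principal part of $w$ is $(2/\sinh\eta)/(1-\lambda_-z)$. The squared VCS term is again regular, its numerator and denominator both being $O(w^2)$.

- For $z\to\infty$, $w$ and $\bar w$ have finite nonzero limits and $1/(1-w\bar w)=O(z)$. Hence ${\cal I}=O(z)$ and the squared VCS term is $O(z^2)$.

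This establishes (21). Two consecutive moments give the two values of $R$:

$$
\begin{aligned}
R(\zeta_+)&=\frac{\sinh\eta}{2}\,\frac{F_4-\lambda_-F_3}{\lambda_+^3(\lambda_+-\lambda_-)}\, ,&
R(\zeta_-)^*&=s\,\frac{\sinh\eta}{2}\,\frac{F_4-\lambda_+F_3}{\lambda_-^3(\lambda_+-\lambda_-)}\, .
\end{aligned}\tag{24}
$$

The squared VCS amplitude has dropped out, although only one lepton charge is used.

**5.** Let us specialize to an unpolarized target, $O=1$ and $s=1$. Covariance, parity and current conservation give

$$
\langle J^\mu,J^\nu\rangle=W_2\,\tilde p^\mu\tilde p^\nu-W_1\left(g^{\mu\nu}-\Delta^\mu\Delta^\nu/t\right),
\qquad \tilde p=p-\Delta\,(p\cdot\Delta)/t\, ,
$$

with real $W_1$ and $W_2$. For the elastic proton $W_1=-tG_M^2$ and $W_2=4F_1^2-tF_2^2/m^2$, where $F_{1,2}$ in this one formula are the Dirac and Pauli form factors. The matrix $G_{ik}=\langle b_i,b_k\rangle$ is therefore real:

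$$
G=W_2\,\pi\pi^T+2W_1\,{\rm diag}(1,-2\kappa^2,\kappa^4)\, ,\qquad
\pi=(p^1,\,-p^+-\kappa^2p^-,\,\kappa^2p^1)^T\, .\tag{25}
$$

It follows that $\sigma_{BH}$ is even in $\varphi$, so that the $S_n$ need no subtraction.

Write $m_{ik}=\langle b_i,v_k\rangle$. Collecting the nine terms of (22) gives

$$
\begin{aligned}
{\cal I}={}&\frac{2\,{\rm Re}\left[\rho_0(w+|w|^4\bar w)+\rho_1(w^2+|w|^2\bar w^2)+\rho_2w^3\right]}{|w|^2(1-|w|^2)}\\
&+2u_0\,{\rm Re}(m_{10}+m_{21})+2u_1\,{\rm Re}(m_{11}+m_{20})\, ,
\end{aligned}\tag{26}
$$

where $\rho_2$ is now real. The squared VCS term involves

$$
T=\|v_0\|^2+\|v_2\|^2,\quad L=\|v_1\|^2,\quad \Theta={\rm Re}\langle v_0,v_2\rangle,\quad \Lambda=\langle v_0+v_2,v_1\rangle\, .
$$

Eliminating $w$ with (5) and $|w|^2=(u_0-1)/(u_0+1)$, we obtain

$$
\begin{aligned}
\sigma-\sigma_{BH}={}&\frac{4\left[u_1{\rm Re}\rho_0+u_0u_1^2\,{\rm Re}\rho_1+u_1^3\rho_2
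-u_2(u_0{\rm Im}\rho_0+u_1{\rm Im}\rho_1)\right]}{u_0^2-1}+\mu_0u_0+\mu_1u_1\\
&+\tfrac12T(u_0^2+1)+\tfrac12L(u_0^2-1)+\Theta(u_1^2-u_2^2)+u_0u_1{\rm Re}\Lambda-u_2{\rm Im}\Lambda\, ,
\end{aligned}\tag{27}
$$

with $\mu_0=2{\rm Re}(m_{10}+m_{21}-\rho_1)$ and $\mu_1=2{\rm Re}(m_{11}+m_{20}+\rho_0)-3\rho_2$. As a check, let $\eta,\kappa\to0$. Then $w=re^{i\varphi}$, the virtual photon polarization parameter is $\epsilon=2r^2/(1+r^4)$, and one recovers the $\epsilon$-dependence of each VCS and interference harmonic in [1].

Apart from the term with ${\rm Im}\Lambda$, the part of (27) odd in $\varphi$ is bounded for $z\to\infty$. The imaginary part of (21) therefore extends down to $n=1$, and

$$
\begin{aligned}
C_n&=\frac2{\sinh\eta}\left[\lambda_+^n{\rm Re}R(\zeta_+)-\lambda_-^n{\rm Re}R(\zeta_-)\right], &&n\ge3\, ,\\
S_n&=-\frac2{\sinh\eta}\left[\lambda_+^n{\rm Im}R(\zeta_+)+\lambda_-^n{\rm Im}R(\zeta_-)\right]-\tfrac12\delta_{n1}\sinh\psi\,{\rm Im}\Lambda\, , &&n\ge1\, .
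\end{aligned}\tag{28}
$$

We can now list the tests.

- If the photon helicity is conserved, then $R$ is constant and $\Lambda=0$. Hence $S_n\propto\ell_n^+$, which is (1), and $C_n\propto\ell_n^-$ for $n\ge3$. The independent relations are
$$
\ell_1^+S_2=\ell_2^+S_1\, ,\qquad \ell_1^+S_3=\ell_3^+S_1\, ,\qquad \ell_3^-C_4=\ell_4^-C_3\, .\tag{29}
$$
The first two require neither form factors nor the luminosity nor the degree of beam polarization. Consider the Hall A setting $Q^2=2\ {\rm GeV}^2$, $x_B=0.36$, $t=-0.24\ {\rm GeV}^2$ with a 5.55 GeV beam [11]. Here (9) gives $\lambda_+\approx0.261$ and $\lambda_-\approx0.111$, so the prediction is $S_2/S_1\approx0.22$ and $S_3/S_1\approx0.052$. At leading order in $1/Q$ both ratios are zero.

- With both lepton charges, the charge odd part of the cross section is ${\cal I}$. Its moments must satisfy $\ell_2^-C_3=\ell_3^-C_2$, a test that needs no BH subtraction.

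- One relation survives in the presence of gluon transversity. From (28),
$$
S_3-(\lambda_++\lambda_-)S_2+a^2S_1=-\tfrac12a^2\sinh\psi\;{\rm Im}\Lambda\, ,\tag{30}
$$
which vanishes whenever there is no longitudinal amplitude.

- For arbitrary amplitudes the violation of (29) is calculable. Define $\tau=[R(\zeta_+)-R(\zeta_-)]/(\zeta_+-\zeta_-)$. Inserting (28) and using $\lambda_+\lambda_-=a^2$, we find
$$
\begin{aligned}
\ell_4^-C_3-\ell_3^-C_4&=K\,a^6\,{\rm Re}\,\tau\, ,\qquad
\ell_3^+S_2-\ell_2^+S_3=K\,a^4\,{\rm Im}\,\tau\, ,\\
\tau&=\rho_1-2\rho_2\coth\eta\, ,\qquad K=8a\coth\psi/\sinh^2\eta\, .
\end{aligned}\tag{31}
$$
The complex number $\tau$ contains only helicity flip amplitudes. It must be the same at every beam energy, which provides a check on the data.

- A second beam energy isolates the double flip. Since $\zeta_++\zeta_-=-2\coth\eta$,
$$
\tfrac12\left[R(\zeta_+)+R(\zeta_-)\right]=R(-\coth\eta)+\frac{\cosh^2\psi}{\sinh^2\eta}\,\rho_2\, .\tag{32}
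$$
The slope in $\cosh^2\psi$ measures $\rho_2=2Z\,{\rm Re}\langle J_\perp,M^{-1,1}\rangle$, with no admixture of the other amplitudes at any order in $1/Q$. Equations (31) and (32) then give $\rho_1$ and $\rho_0$. These three numbers are the exact counterparts of the combinations $\tilde M^{\lambda,1}$ of [1].

The relations (29) are linear in the cross section. Used as event weights, they can be summed over bins in $Q^2$, $x_B$, $t$ and $M$ without any averaging error.

**6.** We now show that the list is complete once one inequality is added. Assume that $G$ is positive definite. By (25) this holds when $W_1>0$ and $W_2\tilde p^2-W_1>0$, which for the proton means $G_M\neq0$ and $G_E\neq0$.

For a helicity conserving amplitude put $\alpha_i={\rm Re}\langle b_i,v_0\rangle$ and $\beta={\rm Im}\langle b_0,v_0\rangle$. The even part of (27) reduces to

$$
\frac{4\alpha_0u_1}{u_0^2-1}+\tfrac12T(u_0^2+1)+2\alpha_1u_0+2(\alpha_0+\alpha_2)u_1\, .
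$$

The first term is $O(1/z)$, so that its moments are $2\alpha_0\ell_n^-/\sinh\eta$ for all $n\ge0$. With $U=\cosh\eta\cosh\psi$ and $Y=\sinh\eta\sinh\psi$, equation (7) gives

$$
\begin{aligned}
S_1&=-2\beta\,\ell_1^+/\sinh\eta\, ,\\
C_3&=2\alpha_0\,\ell_3^-/\sinh\eta\, ,\\
C_2&=2\alpha_0\,\ell_2^-/\sinh\eta+\tfrac18TY^2\, ,\\
C_1&=2\alpha_0\,\ell_1^-/\sinh\eta-\tfrac12TUY-Y\alpha_1+(\alpha_0+\alpha_2)\cosh\eta\sinh\psi\, ,\\
C_0&=\tfrac14T(2+2U^2+Y^2)+2U\alpha_1-2(\alpha_0+\alpha_2)\sinh\eta\cosh\psi\, .
\end{aligned}\tag{33}
$$

The first three lines fix $\beta$, $\alpha_0$ and $T$. The last two have determinant $-\sinh2\psi\neq0$ and fix $\alpha_1$ and $\alpha_2$. Any measured moments thus define unique values of $\alpha$, $\beta$ and $T$.

*The cross section (27) at one beam energy and one lepton charge is reproduced by a helicity conserving amplitude if and only if the three relations (29) hold and the solution of (33) satisfies*

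$$
T\;\ge\;T_0\equiv\alpha^TG^{-1}\alpha+\beta^2/G_{00}\, .\tag{34}
$$

Here the amplitudes at the given kinematic point are restricted only by Lorentz, gauge and parity invariance.

To see this, use the real scalar product ${\rm Re}\langle\cdot,\cdot\rangle$. The numbers $\alpha_i$ and $\beta$ are the products of $v_0$ with $b_i$ and with $ib_0$. Because $G$ is real, these four vectors have the Gram matrix ${\rm diag}(G,G_{00})$. The shortest vector with the given products is

$$
v_{\min}=\sum_i(G^{-1}\alpha)_i\,b_i+i\beta\,b_0/G_{00}\, ,\qquad \|v_{\min}\|^2=T_0\, .
$$

Hence (34) is necessary.

Conversely, suppose that (29) and (34) hold. The vector $i(b_1-b_0G_{01}/G_{00})$ is nonzero and orthogonal to the four vectors above. Adding a real multiple of it to $v_{\min}$ gives a $v_0$ with $\|v_0\|^2=T$. This amplitude reproduces $C_0,\dots,C_3$ and $S_1$ by construction, and $C_4$, $S_2$, $S_3$ by (29). According to (28) these moments fix all higher ones, so that the two cross sections coincide.

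At fixed values of the other moments, (34) confines $C_2$ to a bounded interval. This is the finite-$Q$ form of the $\cos2\varphi$ test of [1].

In QCD the helicity is not exactly conserved at finite $Q$. Kinematic corrections alone generate single flip at order $1/Q$ and double flip at order $1/Q^2$ [6,7]. One therefore wants to convert a measured violation into a statement about amplitudes. The following bounds do so, in the spirit of the positivity constraints for meson production [14].

- *A lower bound from one energy.* Regard $(M^{0,1},M^{-1,1})$ as a single vector. By (20) and (31), ${\rm Re}\,\tau/Z$ is its real scalar product with $(\sqrt2b_0,\;b_1-4b_0\coth\eta)$, and ${\rm Im}\,\tau/Z$ is the one with $(i\sqrt2b_0,\,-ib_1)$. These two vectors are orthogonal since $G$ is real. Bessel's inequality gives
$$
Z^2\left(\|M^{0,1}\|^2+\|M^{-1,1}\|^2\right)\ge
\frac{({\rm Re}\,\tau)^2}{2G_{00}+\|b_1-4b_0\coth\eta\|^2}+\frac{({\rm Im}\,\tau)^2}{2G_{00}+G_{11}}\, .\tag{35}
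$$
Equality holds on their real span, so that no better bound follows from $\tau$.

- *Separation of $T$ and $L$.* Two energies give the $\rho_i$, so that the first term of (27) can be subtracted. The remaining even part is a quadratic polynomial in $u_0$ and $u_1$, whose six coefficients are equivalent to $T$, $L$, $\Theta$, ${\rm Re}\Lambda$, $\mu_0$ and $\mu_1$. Each energy measures it on a segment of one of the parallel lines (6). A quadratic polynomial that vanishes on three distinct lines is zero. Three energies thus make the separation attempted in [11] exact and linear, with a single charge.

- *A two-sided bound on the double flip.* Write $\|v_0\|=\sqrt T\cos\theta$, $\|v_2\|=\sqrt T\sin\theta$ and $\tan\theta_0=\kappa^2$. Since $G_{22}=\kappa^4G_{00}$, the Schwarz inequality gives $|\rho_0|\le\sqrt{G_{00}T}\,(\cos\theta+\kappa^2\sin\theta)$, or
$$
|\theta-\theta_0|\le\arccos\frac{|\rho_0|}{\sqrt{(1+\kappa^4)\,G_{00}\,T}}\, .\tag{36}
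$$
At fixed norms the two terms of $\rho_0$ independently fill their Schwarz disks. Every $\theta\in[0,\pi/2]$ allowed by (36) therefore occurs for the given $\rho_0$ and $T$.

Passing all tests with an unpolarized target does not prove that the helicity is conserved. For the proton the $b_i$ span three of the four spin dimensions. Let $e_\perp$ be a unit vector in the fourth, and take

$$
v_0=v_{\min}\, ,\qquad v_1=0\, ,\qquad v_2=\sqrt{T-T_0}\;e_\perp\, .
$$

Every coefficient in (27) is then the same as for the helicity conserving solution. A fraction $1-T_0/T$ of the Compton cross section can thus be double flip without any trace, at all energies and with both lepton charges.

**7.** Target polarization removes this ambiguity. Equation (21) holds for every spin operator $O$, referred to the hadron plane. Helicity conservation therefore predicts

$$
C_n\propto\lambda_+^n-s\,\lambda_-^n\, ,\qquad S_n\propto\lambda_+^n+s\,\lambda_-^n\, ,\qquad n\ge3\, ,\tag{37}
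$$

with coefficients independent of $n$. For spin 1/2 one has $s=1$ for polarization normal to the hadron plane and $s=-1$ for polarization within it. With two energies, (24) determines $R$, and hence $\rho_1$, for each $O$.

*For elastic scattering on a target whose matrix $b_1$ is invertible, the photon helicity is conserved if and only if*

$$
L=0\qquad\hbox{and}\qquad\rho_1=0\ \hbox{ for all }O\, .\tag{38}
$$

Necessity is clear from the definitions. Conversely, $L=0$ implies $v_1=0$. The second condition then reads ${\rm tr}(O\,v_2^\dagger b_1)=0$ for a basis of Hermitian operators. Hence $v_2^\dagger b_1=0$, and $v_2=0$. There are no exceptional amplitudes, and both conditions are linear in cross sections measured with one lepton charge at three energies.

The proton satisfies the hypothesis. The matrix $b_1$ is the current contracted with a real vector. In the proton Breit frame it thus has the form $c_0+i\vec c\cdot\vec\sigma$ with real coefficients, so that $b_1^\dagger b_1=G_{11}\mathbf 1$ with $G_{11}>0$. For a spin zero target $b_1$ is a nonzero multiple of the form factor, and (38) needs no target polarization.

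We end with the practical limits of these results. The weights in the first two relations (29), and in the charge odd test, stay bounded at large $Q$ when normalized to the higher moment. The single charge relation for $C_4$ compares small moments, and the inversion (24) amplifies errors by powers of $Q/\Delta_T$. These two are best suited to fixed target energies. QED radiative corrections must be applied to the data beforehand, and we have not analyzed any data here.
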